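# How large a part of a Tonks-Girardeau gas equilibrates after a trap release

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Tonks-Girardeau gas released from a harmonic trap onto a circle of length $L$. At every time, we determine which intervals are described in trace norm by the generalized Gibbs ensemble. A large interval of length $\ell\ll L^{2/3}$ equilibrates abruptly at $t=\ell L/2\pi$ and is in equilibrium at most later times. An interval with $\ell\gg L^{2/3}$ never equilibrates, to this or any other ensemble. For $\ell\propto L^{2/3}$ we obtain the limiting trace distance in closed form.

---

An isolated quantum system can look stationary only through its parts, and for integrable systems these are expected to be described by a generalized Gibbs ensemble (GGE) [1]. A convenient test, proposed by Caux and Konik [2], is to release a trapped Bose gas onto a circle. Collura, Sotiriadis and Calabrese solved this problem for impenetrable bosons [3,4]. They found that any fixed interval converges to the GGE in the thermodynamic (TD) limit with $L\ll t\ll L^2$. This relaxation was later described in phase space [5], and general results on local relaxation exist for quadratic lattice models [6].

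These results leave open how much of the gas is in equilibrium. The dependence on subsystem size has been studied for the infinite Ising chain [7]. In finite volume, typical fermionic Gaussian states look thermal on scales up to $L^{1/2}$ [8]. A recent study of lattice fermions [9] finds the same scale for Gaussian dynamics. It also finds a scale $L^{2/3}$ for a different quantity, the distance between diagonal and Gibbs ensembles in a perturbed model.

Here we answer the question for the trap release, with bounds that hold for all times, particle numbers and intervals. Although the state is Gaussian, the limiting size is $L^{2/3}$, and it is set by rational approximations of $2\pi t/L^2$. All proofs are in the Supplementary Material.

*The model and quench protocol.* We take $N$ impenetrable bosons ($\hbar=m=1$) in the ground state of the potential $\omega^2x^2/2$, which is switched off at $t=0$. The TD limit is taken at fixed $n=N/L$ and $\omega N$. We choose the unit of length so that $\sqrt{2\omega N}=1$. The initial cloud then covers a fraction $a=4n$ of the circle, and as in [3] we assume $a<1$.

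By Girardeau's mapping [10], the state is the Slater determinant of the $N$ lowest oscillator orbitals wrapped around the circle. The wrapping is periodic for odd $N$ and antiperiodic for even $N$. The GGE of [3] is the Gaussian state with one-body operator $G=\nu(p)$, where
$$\nu(k)=a\sqrt{1-k^2}\quad(|k|\le1),\qquad \nu(k)=0\quad(|k|>1).\tag{1}$$

For an interval $A$ of length $\ell$ we study
$$\Delta=\tfrac12\|\rho_A(t)-\rho_{A,GGE}\|_1 .$$
Thus $\Delta\to0$ means that no measurement in $A$ distinguishes the gas from the GGE, and $\Delta\to1$ means that a single measurement does. Within an interval the Jordan-Wigner map is a fixed unitary, so $\Delta$ is the same for bosons and fermions.

We write $\tau=2\pi t/L^2$, and $d(y)$ for the distance from $y$ to the nearest integer. Constants in $\lesssim$ do not depend on $N$, $t$ or $A$.

*The two-point fermionic correlator.* Let $C(X,u)=\langle\Psi^\dagger(X-u/2)\Psi(X+u/2)\rangle$. Up to an error $O(e^{-cL})$,
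$$C(X,u)=n\sum_{\lambda\in\Lambda}w_\lambda\,e^{2\pi irX/L}\,g_N(|\lambda+ue|),\qquad g_N(\rho)=\frac{e^{-\rho^2/8N}}{N}\,L^{(1)}_{N-1}\!\Big(\frac{\rho^2}{4N}\Big).\tag{2}$$
Here $\Lambda$ is the planar lattice of points $\lambda=(\pi ar,s)$ with $s=L(m-r\tau)$ and $r,m\in\mathbb Z$. Also $e=(0,1)$, $w_\lambda=(-1)^{m(r+N-1)}$, and $L^{(1)}_{N-1}$ is a Laguerre polynomial.

The term $\lambda=0$ tends to the GGE correlator $2nJ_1(u)/u$. The other terms are peaks at $u=-s$, which move at the multiples of $2\pi/L$ noticed in [4]. Heuristically, a peak with $|s|<\ell$ adds about $(\ell-|s|)/r^2$ to the squared distance from equilibrium.

*The reduced density matrix and the GGE.* This suggests the equilibration length
$$\ell_*(t)=\min_{r\ge1}\,\max\{r^2,\;L\,d(r\tau)\}.\tag{3}$$

**Theorem 1.** *For all $N$, $t$ and $A$,*
$$\Delta^2\lesssim \frac{\ell}{\ell_*}+\ell_*^{-1/10},\qquad 1-\Delta\lesssim\frac{\ell_*}{\ell}.\tag{4}$$

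Since $\ell_*\to\infty$ for $L\ll t\ll L^2$, the case of fixed $\ell$ is the result of [3]. When $\tau$ is a fraction with denominator $r$, we have $\ell_*\le r^2$. These times are the fractional revivals of the Talbot effect [11].

*The equilibration time.* For $\tau\le(4L)^{-1/3}$, Eq. (3) gives $\ell_*=\max(1,2\pi t/L)$. In this regime the transition is sharp, including its constant.

**Theorem 2.** *Let $\ell\le L^{2/3}$, $t_\ell=\ell L/2\pi$ and $\varepsilon>0$. Then*
$$1-\Delta\lesssim\frac1{\ell-2\pi t/L}\quad(0\le t<t_\ell),\qquad \Delta^2\lesssim_\varepsilon\ell\tau^2+\ell^{-1/9}\quad\big(t\ge(1+\varepsilon)t_\ell\big).\tag{5}$$

For $1\ll\ell\ll L^{2/3}$, the distance therefore drops from 1 to 0 at $t_\ell$, and it stays small as long as $t\ll L^2/\sqrt\ell$. In physical units $t_\ell=m\ell L/h$, independent of the trap and the density.

*The largest equilibrated subsystem.* Dirichlet's approximation theorem gives $\ell_*\le L^{2/3}$ at all times. At most times this order is attained.

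**Theorem 3.** *Let $t,t'$ be independent and uniform in $[0,T]$, with $T/L^{5/3}\to\infty$.*

*(a) If $\ell/L^{2/3}\to0$, then $\Delta\to0$ in probability.*

*(b) If $\ell/L^{2/3}\to\infty$, then $\Delta\to1$ uniformly over all times. Moreover $\frac12\|\rho_A(t)-\rho_A(t')\|_1\to1$ in probability.*

*(c) If $\ell/L^{2/3}$ is fixed, then $\Delta-\operatorname{erf}(\sigma/\sqrt8)\to0$ in probability, where*
$$\sigma^2=\frac{\arccos(-a)}{\pi^3a\sqrt{1-a^2}}\sum_{r\ge1}\frac{\big(\ell-L\,d(r\tau)\big)_+}{r^2}.\tag{6}$$

By (b), no time-independent state stays within distance $1/3$ of $\rho_A(t)$ for a positive fraction of times. The failure above $L^{2/3}$ is therefore not due to the choice of ensemble.

*Conclusions.* After the release, the equilibrated length grows as $2\pi t/L$ until $t\sim L^{5/3}$. It then fluctuates on the scale $L^{2/3}$, following the rational approximations of $\tau$. The largest region in equilibrium contains of order $N^{2/3}$ particles.

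The proofs use the harmonic trap, zero temperature and the impenetrable limit. We do not claim that the error exponents $1/10$ and $1/9$ are optimal.

**References**

[1] M. Rigol, V. Dunjko, V. Yurovsky and M. Olshanii, Phys. Rev. Lett. **98**, 050405 (2007).
[2] J.-S. Caux and R. M. Konik, Phys. Rev. Lett. **109**, 175301 (2012).
[3] M. Collura, S. Sotiriadis and P. Calabrese, arXiv:1303.3795.
[4] M. Collura, S. Sotiriadis and P. Calabrese, arXiv:1306.5604.
[5] M. Kulkarni, G. Mandal and T. Morita, arXiv:1806.09343.
[6] M. Gluza, J. Eisert and T. Farrelly, arXiv:1809.08268; C. Murthy and M. Srednicki, arXiv:1809.03681.
[7] M. Fagotti and F. H. L. Essler, arXiv:1302.6944.
[8] X.-H. Yu, Z. Gong and J. I. Cirac, Phys. Rev. Research **5**, 013044 (2023).
[9] *Provable subsystem thermalization from macroscopically nonuniform initial states*, arXiv:2612.33816.
[10] M. Girardeau, J. Math. Phys. **1**, 516 (1960).
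[11] M. V. Berry and S. Klein, J. Mod. Opt. **43**, 2139 (1996); P. T. Grochowski et al., arXiv:1811.05867.
[12] R. Askey and S. Wainger, Amer. J. Math. **87**, 695 (1965); B. Muckenhoupt, Trans. Amer. Math. Soc. **147**, 433 (1970).
[13] R. T. Powers and E. Størmer, Commun. Math. Phys. **16**, 1 (1970).
[14] H. Araki and S. Yamagami, Commun. Math. Phys. **81**, 89 (1981).
[15] C. A. Fuchs and C. M. Caves, Open Syst. Inf. Dyn. **3**, 345 (1995).

---

# Supplementary Material

We write $\delta=C-G$ and $q_r=2\pi r/L$. The operator, trace and Hilbert-Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. Intervals of the circle are identified with intervals of the line. Theorems 1 and 2 are trivial for bounded $L$, so $L$ is taken large.

## The two-point fermionic correlation function

*Derivation of Eq. (2).* Since $a<1$, the wrapped orbitals are orthonormal up to $O(e^{-cL})$. The resulting trace-norm error in $C$ affects no estimate below, and we omit it.

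Let $P_t$ be the correlator evolved on the line. Summing over images and applying Poisson summation gives
$$C(X,u)=\frac1L\sum_{r,m}w_\lambda e^{iq_rX}\int dX'\,e^{-iq_rX'}P_t(X',u+mL).$$
In the last integral, free evolution only shifts $u$ to $u-q_rt$. At $t=0$,
$$\int dX\,e^{-iqX}P_0(X,u)=\sum_{j<N}\langle j|e^{-iqx+iup}|j\rangle=e^{-z/2}\sum_{j<N}L_j(z)=e^{-z/2}L^{(1)}_{N-1}(z),$$
with $z=Nq^2+u^2/4N$. Since $2Nq_r=\pi ar$, Eq. (2) follows.

*Bounds on $g_N$.* The uniform bounds for Laguerre functions [12] read
$$|g_N(\rho)|\lesssim\begin{cases}(1+\rho)^{-3/2},&\rho\le2N,\\ N^{-3/2}\big(N^{-2/3}+|1-\rho/4N|\big)^{-1/4},&2N\le\rho\le5N,\\ e^{-c\rho^2/N},&\rho\ge5N.\end{cases}\tag{S1}$$
The function $f=\rho g_N$ solves $f''+f'/\rho+(1-\rho^{-2})f=\rho^2f/16N^2$. Put $g(\rho)=2J_1(\rho)/\rho$. Variation of constants and (S1) give $|g_N-g|\lesssim(1+\rho)^{3/2}/N^2$ for $\rho\le2N$. Hence
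$$|g_N(\rho)-g(\rho)|\lesssim1/L\qquad(\rho\lesssim L^{2/3}).\tag{S2}$$

*Lattice sums.* The cell of $\Lambda$ has area $\pi aL$. Let $\lambda_0$ be a shortest nonzero vector and $\mu=|\lambda_0|$, so that $1\lesssim\mu\lesssim\sqrt L$.

A convex set containing three non-collinear lattice points contains $O(\text{area}/L)$ of them, by Pick's formula. Any disc of radius $\rho$ thus contains $O(1+\rho/\mu+\rho^2/L)$ points.

Next consider an annulus of radius $4N$ and width $\eta N$, with $N^{-2/3}\le\eta\lesssim1$. It meets $O(\mu)$ lattice lines parallel to $\lambda_0$, each in a length $O(\sqrt\eta L)$. It therefore contains $O(\mu+\sqrt\eta L)=O(\sqrt\eta L)$ points. Dyadic summation of (S1) now gives, for any $y\in\mathbb R^2$ and $b\ge1$,
$$\sum_{|\lambda-y|\ge b}|g_N(|\lambda-y|)|\lesssim b^{-3/2}+\frac{b^{-1/2}}{\mu}+L^{-1/2},\qquad\sum_{|\lambda-y|\ge N/4}g_N(|\lambda-y|)^2\lesssim\frac{\log L}{L^2}.\tag{S3}$$

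*Symbols.* The symbol of a kernel is its Fourier transform in $u$. Since $\pi g$ is the Fourier transform of the unit disc, the kernel $\delta_\lambda=nw_\lambda e^{iq_rX}g(|\lambda+ue|)$ has symbol
$$\hat\delta_\lambda(X,k)=w_\lambda e^{iq_rX+isk}\,\frac{\sin(\pi r\nu(k))}{\pi r}.\tag{S4}$$
Call a set of lattice points *$R$-separated* if its values of $r$ are at least $R\ge1$ away from each other and from zero. For such a set and every $X$,
$$\int_{-1}^1\Big|\sum_\lambda\hat\delta_\lambda\Big|^2\frac{dk}{\nu(k)}\lesssim\sum_{\lambda,\lambda'}\frac{|J_0(|\lambda-\lambda'|)|}{|rr'|}\lesssim\frac1{R^2}\sum_{j,j'\ne0}\frac{(1+|j-j'|)^{-1/2}}{|jj'|}\lesssim\frac1{R^2}.\tag{S5}$$
For the first step, put $k=\sin\theta$, so that $dk/\nu=d\theta/a$. The two exponentials in the sine then become $e^{i\lambda\cdot(\pm\cos\theta,\sin\theta)}$, and we integrate over the full circle. Since the last series converges, the points with $|r|>JR$ contribute only $o(1)R^{-2}$ as $J\to\infty$.

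## The distance between Gaussian states

Let $\rho,\rho'$ be number-conserving Gaussian states on $A$, with trace-class one-body operators $C,C'$ and trace distance $\Delta$. We use three facts.

(i) Let $V$ be the isometry $\binom{\sqrt C}{\sqrt{1-C}}$, and define $V'$ likewise. Then $\operatorname{tr}\sqrt\rho\sqrt{\rho'}=\det(V^\dagger V')$ [13]. Its square is $\prod_i(1-y_i)$, where the $y_i$ are the eigenvalues of $V'^\dagger(1-VV^\dagger)V'\le(V-V')^\dagger(V-V')$. Hence
$$\Delta^2\le1-\big(\operatorname{tr}\sqrt\rho\sqrt{\rho'}\big)^2\le\|V-V'\|_2^2 .$$
If $C'\le a$, comparing matrix elements between the two eigenbases gives $\|V-V'\|_2\lesssim\|\sqrt C-\sqrt{C'}\|_2$.

(ii) For any positive trace-class $C,C'$,
$$\|\sqrt C-\sqrt{C'}\|_2^2\le2\sup\big\{\operatorname{tr}(C-C')Z\;:\;Z=Z^\dagger,\ \|Z\|\le1,\ \operatorname{tr}Z^2(C+C')\le\operatorname{tr}(C-C')Z\big\}.\tag{S6}$$
By continuity it is enough to work in finite dimension. The inequality $\||Y|-|Y'|\|_2\le\sqrt2\|Y-Y'\|_2$ [14] bounds the left side by $2(\operatorname{tr}C+\operatorname{tr}C'-2\|\sqrt C\sqrt{C'}\|_1)$. In a suitable basis [15] this equals
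$$2\sum_i\big(\sqrt{C_{ii}}-\sqrt{C'_{ii}}\big)^2\le2\sum_i\frac{(C_{ii}-C'_{ii})^2}{C_{ii}+C'_{ii}}.$$
Take $Z$ diagonal, with entries $(C_{ii}-C'_{ii})/(C_{ii}+C'_{ii})$.

(iii) Let $h=\|C-C'\|_2$. The one-body observable $C-C'$ has means differing by $h^2$ in the two states, and variance at most $h^2$ in each. Chebyshev's inequality gives
$$1-\Delta\le8/h^2.\tag{S7}$$

## The upper bound

**Proposition.** *Let $0<\varepsilon\le\frac12$ and $S=(1+\varepsilon)\ell$. Let $r_*$ be the least $r\ge1$ with $L\,d(r\tau)\le S$. Then $\Delta^2\lesssim_\varepsilon\ell/r_*^2+\ell^{-1/9}$.*

We may assume that $\ell$ is large and $r_*\gtrsim\sqrt\ell$. Dirichlet's theorem then gives $\ell\lesssim L^{2/3}$. No nonzero lattice point has both $|r|<r_*$ and $|s|\le S$.

We use two windows, both rescalings by $\ell$ of fixed profiles.

- The smooth function $\chi$ equals 1 on $A$ and is supported in the concentric interval $A'$ of length $(1+\varepsilon/2)\ell$.
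- The real Schwartz function $\phi$ satisfies $\phi\ge\frac12$ on $A'$, and its Fourier transform is supported in $[-1/\ell,1/\ell]$.

*Near and far points.* Call $\lambda\ne0$ *near* if $|\lambda|\le4(L^{2/3}+\ell)$ and one of the following holds:

- $|s|\le S$;
- $\lambda\in\mathbb Z\lambda_0$ and $|s_0|\le S$.

The near points split into three $r_*$-separated sets. The other nonzero points are *far*. They obey $|\lambda|>\ell$, and $|\lambda+ue|\gtrsim|\lambda|$ for $|u|\le|A'|$. Write $\delta=\delta_{\rm near}+\delta_{\rm rest}$ with $\delta_{\rm near}=\sum_{\rm near}\delta_\lambda$. We claim that
$$\|\chi\delta_{\rm rest}\chi\|_2^2\lesssim\ell^{-1/2}\log^2\ell.\tag{S8}$$

With the weight $\phi(X)^2$, terms with $|r-r'|>L/\ell$ are orthogonal. Hence, for any set of lattice points,
$$\Big\|\chi\sum_\lambda e^{iq_rX}f_\lambda(u)\,\chi\Big\|_2^2\lesssim\ell\,m\sum_\lambda\int_{|u|\le|A'|}|f_\lambda|^2du,\tag{S9}$$
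where $m$ is the largest number of its points in a vertical strip of width $L/\ell$.

A dyadic shell $\rho\le|\lambda|<2\rho\le N$ with $M$ far points thus contributes $O(\ell^2\rho^{-3}Mm)$. Within a strip, the points are either non-collinear or lie on a line whose step has $|r|\ge r_*$ or $|s|>S$. Therefore $m\lesssim\rho/\ell+L/\ell^{3/2}$. There are three cases.

- The shell has a point off $\mathbb Z\lambda_0$. Then $M\lesssim\rho^2/L$, and the contribution is $O(\ell/L+\sqrt\ell/\rho)$.
- It has none, and $|s_0|>S$. Then $m\le M\lesssim\rho/\ell$, and the contribution is $O(1/\rho)$.
- It has none, and $|s_0|\le S$. Then $\rho\gtrsim L^{2/3}$, $M\lesssim\rho/\sqrt\ell$ and $m\lesssim L/\ell^{3/2}$, so the contribution is $O(L/\rho^2)$.

The points with $N/2\le|\lambda|\le8N$ have $m\lesssim L/\ell$, and by (S3) they contribute $O(\ell L^{-1}\log L)$. More distant points are exponentially small.

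It remains to account for replacing $g_N$ by $g$ at the origin and at the near points. There are $O(L^{2/3}/\sqrt\ell)$ of these, with $m\lesssim L/\ell^{3/2}$. By (S2) and (S9) the cost is $O(L^{-1/3})$. Adding the square roots of all contributions and using $L\gtrsim\ell^{3/2}$ proves (S8).

*Weighted norms.* Put $\kappa=\ell^{-3/4}$ and $W=\nu+\sqrt\kappa$. For an operator with momentum kernel $Y(k,k')$, define
$$\|Y\|_\pm^2=\iint\big(W(k)+W(k')\big)^{\pm1}|Y(k,k')|^2\,dk\,dk' .$$
We have $W(k+h)\lesssim W(k)(1+|h|/\kappa)^{1/2}$ and $\kappa\ell\ge1$. Multiplication of the position kernel by $\chi(x)\chi(y)/\phi(X)$ is a convolution in momentum on the scale $1/\ell$, so it is bounded in $\|\cdot\|_-$.

The momentum kernel of $\phi(X)\delta_{\rm near}$ is supported where $|k-k'|\le1$. There $W(k)+W(k')\gtrsim\nu\big(\frac{k+k'}2\big)$. Plancherel's theorem and (S5) give $\|\chi\delta_{\rm near}\chi\|_-^2\lesssim\ell/r_*^2$. Together with (S8) and $W\ge\sqrt\kappa$, this yields
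$$\|\chi\delta\chi\|_-^2\lesssim\ell/r_*^2+\ell^{-1/8}\log^2\ell.\tag{S10}$$

*The Fermi edge.* Let $Q$ project on $|p|>1-\kappa$. For Hermitian $Z$ on $A$ with $\|Z\|\le1$, put $Z_1=Z-QZQ$. One momentum argument of $Z_1$ always has $\nu\gtrsim\sqrt\kappa$. Using this and the positivity of $C$ and $G$,
$$\|Z_1\|_+^2\lesssim\operatorname{tr}Z^2G,\qquad|\operatorname{tr}\delta Z-\operatorname{tr}\chi\delta\chi Z_1|\le\mathcal E:=\operatorname{tr}Q\chi(C+G)\chi.\tag{S11}$$

Split $Q=Q_e+Q_o$ at $|p|=1+\kappa$. Then $\operatorname{tr}Q_e\chi G\chi\lesssim\ell\kappa^{3/2}=\ell^{-1/8}$. With a wider window $\tilde\chi$ equal to 1 on $A'$,
$$|\operatorname{tr}Q_e\chi\delta\chi|\le\|Q_e\tilde\chi\|_+\,\|\chi\delta\chi\|_-\lesssim\ell^{-1/16}\|\chi\delta\chi\|_- .$$

For $Q_o$, let $\Pi$ project on the momenta $|k|\le1+\kappa/2$ of the circle. Then $C\le2\Pi+2\Pi^\perp C\Pi^\perp$.

- The contributions of $\Pi$ and $G$ are $O\big(\int_{|h|>\kappa/2}|\hat\chi|^2dh\big)=O(1/\ell)$.
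- The quantity $\operatorname{tr}\Pi^\perp C$ is conserved. The orbitals $j<N$ decay as $\exp[-cN(|k|-1)^{3/2}]$ for $|k|\ge1+\kappa/2$ [12]. Since $N\kappa^{3/2}\gtrsim L^{1/4}$, this trace is also $O(1/\ell)$.

Therefore
$$\mathcal E\lesssim\ell^{-1/8}+\ell^{-1/16}\|\chi\delta\chi\|_-.\tag{S12}$$

For $Z$ as in (S6), the number $\mathcal T=\operatorname{tr}\delta Z$ satisfies $\mathcal T\lesssim\|\chi\delta\chi\|_-\sqrt{\mathcal T}+\mathcal E$. Hence $\mathcal T\lesssim\|\chi\delta\chi\|_-^2+\ell^{-1/8}$. Fact (i) and (S10) now prove the Proposition. ∎

*Upper bounds in Theorems 1 and 2.* The first bound in (4) is trivial unless $\ell_*$ is large and $\ell\le\ell_*/2$. Since $\Delta$ increases with $A$, we may enlarge $\ell$ to $\max(\ell,\ell_*^{9/10})$. The Proposition with $\varepsilon=\frac12$ then has $r_*^2\ge\ell_*$, which gives the bound.

For the second bound in (5), take $\varepsilon\le1$ and apply the Proposition with $\varepsilon/2$. Since $L\tau\ge(1+\varepsilon)\ell$, we have $r_*\ge1/2\tau$.

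## The lower bound

By (S7), it suffices to bound $h^2=\iint_{A\times A}|\delta|^2$ from below. By (S4) and the decay of $g$, there is a constant $B$ such that
$$\int_{|u+s|\le Br}|\delta_\lambda|^2du\gtrsim r^{-2}\qquad(r\ge1).\tag{S13}$$

**Lemma 1.** *There are $c_1,C_1>0$ with the following property. If $\lambda_1\in\Lambda$ has $1\le r_1\le c_1L^{1/3}$ and $|s_1|\le4L^{2/3}$, then $h^2\gtrsim(\ell-|s_1|-C_1r_1)/r_1^2$.*

*Proof.* We may take $\lambda_1$ primitive. Fix $X$ and put $\psi=\sum_{j\ne0}\delta_{j\lambda_1}$. We first find an interval $I$ of the form $|u+s_1|\le C_1r_1$ or $|u|\le C_1r_1$, or a subinterval of one of these, with $\int_I|\psi|^2du\gtrsim r_1^{-2}$.

Suppose that $|s_1|\ge Mr_1$ for a large constant $M$. Take the interval in (S13). On it the terms $j\ne1$ add up to $O((Mr_1)^{-3/2})$, which is small enough.

Suppose instead that $|s_1|<Mr_1$. Since $w_{j\lambda_1}=w_{\lambda_1}^j$, the series (S4) can be summed:
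$$r_1\hat\psi(X,k)=\#\{m\in\mathbb Z:|\vartheta+m|<r_1\nu(k)/2\}-r_1\nu(k),$$
for a real $\vartheta=\vartheta(X,k)$. The first term is an integer, so
$$\int|\psi|^2du\ge\frac1{2\pi r_1^2}\int d(r_1\nu(k))^2\,dk\gtrsim r_1^{-2}.$$
By (S5), the terms $|j|>J$ are a small part of this norm for a large constant $J$. The remaining terms have norm $O(J/C_1r_1)$ outside $|u|\le C_1r_1$, once $C_1\ge2JM$. This gives $I$ for large $C_1$.

Next we compare $\delta$ with $\psi$. Lattice points off $\mathbb Z\lambda_1$ are at distance at least $b=\pi aL/|\lambda_1|\gtrsim L^{1/3}$ from that line. In particular $\mu\ge\min(|\lambda_1|,b)$.

For $u\in I$, the point $-ue$ lies within $C_1r_1$ of the line, and this is at most $b/2$ if $c_1$ is small. The open disc of radius $\min(b/2,L^{2/3})$ around $-ue$ therefore contains only points of the line. Using (S2) inside this disc, and (S3) and the decay of $g$ outside it,
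$$|\delta-\psi|\lesssim L^{-1/2}+L^{-1/3}/r_1\qquad(u\in I).$$
The squared norm of this error on $I$ is $O\big(r_1^{-2}[r_1^3/L+r_1L^{-2/3}]\big)$. For small $c_1$ it follows that $\int_I|\delta|^2du\gtrsim r_1^{-2}$ for every $X$. Integrating over $X$ completes the proof. ∎

**Lemma 2.** *Let $0<c\le1$, and suppose that no nonzero lattice point has $|r|\le cL^{1/3}$ and $|s|\le4L^{2/3}$. If $\ell\ge ML^{2/3}$ with $M=M(c)$ large, then $h^2\gtrsim\ell/L^{2/3}$.*

*Proof.* Dirichlet's theorem gives $\lambda_1$ with $1\le r_1\le L^{1/3}$ and $|s_1|\le L^{2/3}$. Let $u$ range over the interval $I$ of (S13). Average $e^{-iq_{r_1}X}\delta(X,u)$ over the central half of $A$, where $X\pm u/2\in A$.

- Terms with $|r-r_1|>cL^{1/3}/2$ acquire a factor $O(1/cM)$. All nonzero points have $|\lambda+ue|\gtrsim cL^{1/3}$, and $\mu\gtrsim cL^{1/3}$. By (S3) these terms total $O_c(L^{-1/2}/M)$.
- The remaining terms have values of $s$ more than $4L^{2/3}$ apart. By (S1), those other than $\lambda_1$ total $O(1/L)$.

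By (S2), the average is therefore
$$nw_{\lambda_1}g(|\lambda_1+ue|)+O_c(L^{-1/2}/M)+O(1/L).$$
For large $M$, (S13) shows that its squared norm on $I$ is $\gtrsim L^{-2/3}$. The Cauchy-Schwarz inequality in $X$ completes the proof. ∎

*Lower bounds in Theorems 1 and 2.* If $\ell_*\le c_1^2L^{2/3}$, apply Lemma 1 to the minimizer in (3). Otherwise $\ell_*\asymp L^{2/3}$, and either Lemma 1 applies to some vector or Lemma 2 applies with $c=c_1$. In every case $h^2\gtrsim\ell/\ell_*$ once $\ell/\ell_*$ is large, which proves the second bound in (4).

Lemma 1 with $(r_1,s_1)=(1,-L\tau)$ proves the first bound in (5).

## Typical times

For $y\le L/2$, summing the lengths of the intervals $|r\tau-m|\le y/L$ gives
$$\mathbb P\big[L\,d(r\tau)\le y\text{ for some }1\le r\le R\big]\le\frac{4Ry}{L}+\frac{yL}{2\pi T}.\tag{S14}$$
Thus $\mathbb P[\ell_*\le\eta L^{2/3}]\le4\eta^{3/2}+o(1)$. Theorem 1 now gives Theorem 3(a) and the first claim of (b).

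For the second claim, (S14) shows that both $t$ and $t'$ satisfy the hypothesis of Lemma 2 with probability $1-O(c)-o(1)$. Choose $\lambda_1$ for the time $t$, so that $r_1>cL^{1/3}$.

The lattice at time $t'$ has a point with $|r-r_1|\le cL^{1/3}/2$ and $|s-s_1|\le\sqrt L$ only with probability $O(L^{-1/6})$. If it has none, the same average taken at time $t'$ is $O_c(L^{-1/2}/M)+O(L^{-3/4})$. Hence $\|C(t)-C(t')\|_2^2\gtrsim\ell/L^{2/3}$ on $A$. Applying (S7) and letting $c\to0$ proves (b).

## The crossover

We prove Theorem 3(c) by reducing it to the comparison of two normal laws, in the spirit of Le Cam's local asymptotic normality.

By (S14), it suffices to treat sequences of times with the following property. For each fixed $M$, all nonzero points with $|r|\le ML^{1/3}$ and $|s|\le ML^{2/3}$ have $|r|\ge c_ML^{1/3}$ and $|s|\ge c_ML^{2/3}$. Then $r_*\gtrsim\sqrt\ell$, so (S8)–(S12) apply with $\varepsilon=\frac12$, and $\mathcal E\to0$. Also $\sigma$ is bounded, and we may assume that it converges.

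An operator is *negligible* if its trace norm decays faster than any power of $L$. We write $Y\approx Y'$ if $\|Y-Y'\|_2\to0$. A quantity is *small* if it vanishes in the successive limits $L\to\infty$, $\eta\to0$ and $M\to\infty$.

*A smooth approximation.* Let $\mathcal S$ be the set of near points with $|r|\le ML^{1/3}$, whose size is bounded. Let $\zeta(k)$ be a smooth cutoff supported in $(-1,1)$ and equal to 1 for $|k|\le1-\eta$.

Let $x_0$ be the centre of $A$. Let $\varphi_\lambda(X)$ be the indicator of $|X-x_0|<(\ell-|s|)/2$, smoothed on the scale $\eta\ell$ and supported at least $\eta\ell$ inside that interval. For smooth real $f$, define the Hermitian operator $D_f$ by the symbol
$$\sum_{\lambda\in\mathcal S}\varphi_\lambda(X)\,f(k)\,\zeta(k)\,\hat\delta_\lambda(X,k).$$

The $j$th derivative of $f\zeta\sin(\pi r\nu)$ is $O(L^{j/3})$, and that of $\varphi_\lambda e^{iq_rX}$ is $O(L^{-2j/3})$. Integration by parts shows that the part of each term with $|u+s|>\eta\ell$, or with $|k-k'|>L^{-1/2}$, has a Schwartz kernel whose seminorms decay faster than any power. These parts are negligible.

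Up to negligible terms, $D_f$ therefore lives at distance $\eta\ell/2$ from the complement of $A$, and at momenta in a compact subset of $(-1,1)$, where $\nu$ is smooth and positive. Writing $G_A$ for $G$ compressed to $A$, we obtain:

- $\|D_f\|=O(L^{-1/3})$, because the symbol is a bounded sum of products with $|\hat\delta_\lambda|\lesssim L^{-1/3}$ and $\|\hat\varphi_\lambda\|_{L^1}=O(1)$.
- $G_AD_f\approx D_{\nu f}$. By polynomial approximation, $F(G_A)D_f\approx D_{F(\nu)f}$ for $F(x)=\sqrt x$ and $F(x)=\sqrt{1-x}$.
- $D_f=G_AD'+\text{negligible}$, where $D'\approx D_{f/\nu}$ and $\|D'\|\to0$. To see this, apply a smooth cutoff version of $1/\nu(p)$ to $D_f$.

Distinct points of $\mathcal S$ have $|s-s'|\gtrsim L^{2/3}\gg|r|+|r'|$, so cross terms vanish by non-stationary phase:
$$\operatorname{tr}D_fD_{f'}=\sum_{\lambda\in\mathcal S}\frac{\int\varphi_\lambda^2\,dX}{2\pi^2r^2}\int ff'\zeta^2\,\frac{dk}{2\pi}+o(1).\tag{S15}$$
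Since $\int_{-1}^1dk/[\nu(1-\nu)]=2\arccos(-a)/(a\sqrt{1-a^2})$, this trace is $\sigma^2+$ small when $ff'=1/[\nu(1-\nu)]$.

For Hermitian $Z$ on $A$ with $\|Z\|\le1$, we claim that
$$|\operatorname{tr}(\delta-D_1)Z|\le\text{small}\times\big(1+\sqrt{\operatorname{tr}Z^2G}\big).\tag{S16}$$
Start from (S11). Three parts of $\chi\delta\chi$ are small in $\|\cdot\|_-$:

- $\delta_{\rm rest}$, by (S8);
- the near points outside $\mathcal S$, by the tail of (S5);
- the part of the symbol multiplied by $1-\zeta$, because $1/\nu$ is integrable.

What remains has a negligible product with $Q$, so we may replace $Z_1$ by $Z$. On $A\times A$, it differs from $D_1$ by negligible terms and by terms of the same form whose $X$-windows have length $O(\eta\ell)$. For such a term $Y$, we have $\|\nu(p)^{-1/2}Y\|_2^2\lesssim\eta+o(1)$ on its momentum support. This proves (S16).

*The overlap of the two states.* From now on all operators are compressed to $A$. Taking $Z\propto\delta-D_1$ in (S16) shows that $\|\delta-D_1\|_2$ is small, and hence so is $\|\delta\|$.

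Put $Y=D_{1/(2\sqrt\nu)}$ and $\tilde C=(\sqrt G+Y)^2$. The properties of $D_f$ give
$$\tilde C-G-D_1=\sqrt G\,E+E^\dagger\sqrt G+\text{negligible},\qquad E\approx0 .$$
So (S16) also holds for $C-\tilde C$. In (S6) for the pair $C,\tilde C$, we have $\|\sqrt GZ\|_2\le\sqrt{\operatorname{tr}Z^2\tilde C}+\|Y\|_2$, with $\|Y\|_2$ bounded. Hence $\|\sqrt C-\sqrt{\tilde C}\|_2$ is small. The absolute value is a Hilbert-Schmidt contraction on Hermitian operators, so
$$\|\sqrt C-\sqrt G\|_2\le\|Y\|_2+\text{small}.$$

Next, $H=\sqrt{1-G}-\sqrt{1-C}$ solves $\sqrt{1-C}\,H+H\sqrt{1-G}=\delta$. This linear map of $H$ is bounded below by $\sqrt{1-a}$. The operator $D_{1/(2\sqrt{1-\nu})}$ solves the same equation up to a small error, so it is close to $H$ in $\|\cdot\|_2$.

By (S15), $\|V-V'\|_2^2\le\sigma^2/4+$ small. Also $\|V-V'\|^2\le2\|\delta\|$ is small. Fact (i) therefore gives
$$\operatorname{tr}\sqrt{\rho_A}\sqrt{\rho_{A,GGE}}\ge e^{-\sigma^2/8}-\text{small}.\tag{S17}$$
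If $\sigma\to0$, this already gives $\Delta\to0$. We now assume that $\sigma$ has a positive limit.

*An optimal measurement.* Measure the one-body observable $O=D_{1/[\nu(1-\nu)]}$. Its characteristic function obeys
$$\log\det\big(1+C(e^{i\theta O}-1)\big)=i\theta\operatorname{tr}CO-\tfrac{\theta^2}2\operatorname{tr}OCO(1-C)+O\big(\|O\|\,\|O\|_2^2\big),$$
and likewise for $G$. Since $\|O\|\to0$, both laws are asymptotically normal. By (S15) and (S16), both variances and the difference of the means equal $\sigma^2+$ small.

Sort the centred outcomes into two tails beyond $\pm R$ and a fine partition of $[-R,R]$. Let $E_i$ be the corresponding projectors, and $p_i,p_i'$ their probabilities in $\rho_A$ and $\rho_{A,GGE}$. With $F=\sum_i\sqrt{p_i/p_i'}\,E_i$,
$$\big\|F^{-1/2}\sqrt{\rho_A}-F^{1/2}\sqrt{\rho_{A,GGE}}\big\|_2^2=2\sum_i\sqrt{p_ip_i'}-2\operatorname{tr}\sqrt{\rho_A}\sqrt{\rho_{A,GGE}} .$$
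For the two normal laws, $\sum_i\sqrt{p_ip_i'}\le e^{-\sigma^2/8}+O(e^{-cR^2})$ when the partition is fine enough, while $\|F\|\le e^{O(R)}$. By (S17), $\|\sqrt{\rho_A}-F\sqrt{\rho_{A,GGE}}\|_2$ can therefore be made arbitrarily small.

It follows that $\rho_A$ is close in trace norm to $\sqrt{\rho_{A,GGE}}\,F^2\sqrt{\rho_{A,GGE}}$. Up to an arbitrarily small error,
$$2\Delta\le\operatorname{tr}\rho_{A,GGE}|F^2-1|=\sum_i|p_i-p_i'| .$$
The reverse inequality holds for every measurement. Hence $\Delta$ is asymptotically the total variation distance between two unit-variance normal laws whose means differ by $\sigma$. That distance is $\operatorname{erf}(\sigma/\sqrt8)$, which proves Theorem 3(c). ∎
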